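\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Singular Liouville equations with several conical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for conformal metrics of constant $Q$-curvature on $S^n$ with conical singularities of prescribed orders $\alpha_1,\dots,\alpha_N>0$ at prescribed points. Compactness can fail only on a locally finite union of hyperplanes in the space of orders. Outside this set we prove that, for every $n\ge3$ and every position of the points, a metric exists as soon as
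$$\alpha_j<\sum_{i\ne j}\alpha_i\quad\text{for all }j.$$
This is false in dimension $2$. For every $n\ge 2$ we also prove existence in each chamber which contains no lattice point with odd sum. In dimension $2$ these are exactly the chambers in which the problem is always solvable.
\end{abstract}

\section{Introduction}

This paper concerns the existence of solutions to
\begin{equation}\label{eq0}
(-\Delta)^{\frac n2}w=e^{nw}-\gamma_n\sum_{j=1}^{N-1}\alpha_j\delta_{x_j}\quad\text{in }\R^n,
\end{equation}
where $n\ge2$, the points $x_j$ are distinct and $\gamma_n=\frac{(n-1)!}{2}|S^n|$. The metric $e^{2w}|dx|^2$ has constant $Q$-curvature and a conical singularity of order $\alpha_j$ at $x_j$. We write $w=u+\sum_{j<N}\alpha_j\log|x-x_j|$ and $Q(x)=\prod_{j<N}|x-x_j|^{n\alpha_j}$, and we look for \emph{normal} solutions, that is, solutions of
\begin{equation}\label{P}
u(x)=\frac1{\gamma_n}\int_{\R^n}\log\Big(\frac{1+|y|}{|x-y|}\Big)Q(y)e^{nu(y)}dy+c,\qquad \int_{\R^n}Qe^{nu}dx=2\gamma_n\rho .
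\end{equation}
The metric then has one more conical point at infinity, whose order $\alpha_N$ is determined by the volume:
\begin{equation}\label{GB}
\rho=1+\frac12\sum_{j=1}^N\alpha_j .
\end{equation}
Thus \eqref{P}--\eqref{GB} is the problem of finding a conformal metric of constant $Q$-curvature on $S^n$ with $N$ prescribed conical points.

For $N=2$, Hyder, Mancini and Martinazzi \cite{HMM} proved that a solution exists if and only if $\alpha_1=\alpha_2$, extending the two-dimensional theory (see \cite{PT}) to all $n$. Uniqueness and symmetry breaking in this case are studied in \cite{AWZ,FM,LLWY}.

For $N\ge3$ and $n=2$ this is the classical problem of spherical metrics with cone angles $2\pi(1+\alpha_j)$. For negative orders it was solved by Troyanov \cite{Tr} and Luo--Tian \cite{LT}. For positive orders it is supercritical, and the holonomy of the metric gives an arithmetic obstruction. Mondello and Panov \cite{MP} showed that necessarily
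\begin{equation}\label{MPcond}
\sum_j|\alpha_j-m_j|\ge1\quad\text{for every }m\in\Z^N\text{ with odd sum},
\end{equation}
and that strict inequality gives a metric for \emph{some} position of the points. The case $N=3$ is due to Eremenko \cite{Er}. For prescribed points, existence follows when the degree computed by Chen and Lin \cite{CL} is not zero. Variational methods apply on surfaces of positive genus \cite{BDM}, and in some special cases on the sphere \cite{MR,BM}.

Much less is known for $N\ge3$ and $n\ge3$. Fang and Ma \cite{FM} treated the subcritical case in dimension $4$. Jevnikar, Sire and Yang \cite{JSY} found supercritical solutions on even-dimensional manifolds which retract onto a submanifold avoiding the conical points, a hypothesis which excludes the sphere. We shall prove that for $n\ge3$ the \emph{polygon inequalities}
\begin{equation}\label{polygon}
0<\alpha_j<\sum_{i\ne j}\alpha_i,\qquad j=1,\dots,N,
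\end{equation}
are sufficient for existence, except possibly at the values where blow-up can occur.

It is convenient to treat a more general equation. Given distinct points $p_1,\dots,p_N\in S^n\subset\R^{n+1}$, a positive function $h\in C^1(S^n)$ and independent parameters $\rho>1$, $\alpha\in[0,\infty)^N$, we set $K=h\prod_j|\cdot-p_j|^{n\alpha_j}$ and look for $v\in C^0(S^n)$ with
\begin{equation}\label{MF}
v(x)=2\rho\int_{S^n}\log\frac{2}{|x-y|}\,d\mu_v(y)+c,\qquad \mu_v:=\frac{Ke^{nv}dx}{\int_{S^n}Ke^{nv}dx}.
\end{equation}
For $h=1$ and $\rho$ as in \eqref{GB} this is equivalent to \eqref{P}, see Lemma \ref{equiv}. Put
$$\theta_j=1+\alpha_j,\qquad\theta_J=\sum_{j\in J}\theta_j,\qquad\Gamma=\big\{i+\theta_J:\ i\in\N,\ J\subset\{1,\dots,N\}\big\},$$
where $\N=\{0,1,\dots\}$. We call $(\rho,\alpha)$ \emph{non-resonant} if $\rho\notin\Gamma$. Under \eqref{GB} this holds whenever none of the sums $\sum\pm\alpha_j$ is an even integer.

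Our first theorem reduces existence to topology. Let $X$ be the compact manifold with boundary obtained from $S^n$ by replacing each $p_j$ with the sphere $\partial_j$ of unit tangent vectors at $p_j$. Let $\cP$ be the space of probability measures on $X$, with the weak topology. We define the \emph{cost} of $A\subset X$ and a space $Y$ by
\begin{equation}\label{cost}
\kappa(A)=\#(A\setminus\partial X)+\sum_{j=1}^N\min\{\#(A\cap\partial_j),\theta_j\},\qquad Y=\{\nu\in\cP:\ \kappa(\supp\nu)<\rho\}.
\end{equation}
The function $\nu\mapsto\kappa(\supp\nu)$ is lower semicontinuous and its finite values lie in the discrete set $\Gamma$, so $Y$ is compact.

\begin{thm}\label{thm1}
Let $n\ge2$ and let $(\rho,\alpha)$ be non-resonant. If the reduced \v Cech cohomology of $Y$ with integer coefficients is not zero, then \eqref{MF} has a solution.
\end{thm}

The min-max scheme is that of Djadli and Malchiodi \cite{DM}. Barycenters with weights were introduced for negative orders by Carlotto and Malchiodi \cite{CM}, and the idea of recording the directions in which mass approaches a point of positive order comes from \cite{MR,BM}. The space $Y$ covers any number of points and orders of any size.

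The main result of the paper is the following.

\begin{thm}\label{thm2}
Let $n\ge3$ and let $(\rho,\alpha)$ be non-resonant. If $\#\{j:\theta_j>\rho\}\ne1$, then \eqref{MF} has a solution for every $h$ and every position of the points.

In particular, for non-resonant orders satisfying \eqref{polygon}, problem \eqref{P}--\eqref{GB} has a solution for every choice of $x_1,\dots,x_{N-1}$.
\end{thm}

The second statement follows from the first because, under \eqref{GB}, the inequality $\alpha_j<\sum_{i\neq j}\alpha_i$ is the same as $\theta_j<\rho$. Hence the obstruction \eqref{MPcond} does not survive in higher dimension. For instance, three conical points of order $1$ are impossible on $S^2$, but they occur on $S^n$ for every $n\ge3$.

The rational cohomology of $Y$ can vanish in the situation of Theorem \ref{thm2}, so the proof has to detect torsion. Since $Y$ does not depend on the position of the points, we may place them on the axis of a rotation, which is possible for arbitrary $N$ only when $n\ge3$. We then use Smith theory. No symmetry of the equation is needed.

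Our last theorem also holds in dimension $2$, and it does not require \eqref{polygon}.

\begin{defn}\label{chamber}
For non-resonant $(\rho,\alpha)$ let $k_J=\max\{\lfloor\rho-\theta_J\rfloor,-1\}$. A \emph{chamber} is the set of non-resonant pairs with given numbers $k_J$, $J\subset\{1,\dots,N\}$. It is \emph{exceptional} if it contains a pair $(1+\frac{|m|}2,m)$ with $m\in\N^N$ and $|m|:=\sum m_j$ odd.
\end{defn}

\begin{thm}\label{thm3}
Let $n\ge2$. If $(\rho,\alpha)$ lies in a chamber which is not exceptional, then \eqref{MF} has a solution for every $h$ and every position of the points.
\end{thm}

For $n=2$ no further chamber can be added. Indeed, a solution with $h=1$ and $(\rho,\alpha)=(1+\frac{|m|}2,m)$ comes from a rational function with $|m|$ critical points, so $|m|$ must be even. The degree of \cite{CL} is therefore zero on the exceptional chambers. It is also zero on many others, for example on that of $(k+\frac12,m)$ for every integer $k\ge|m|+2$. For $N=3$, Theorem \ref{thm3} shows that all non-resonant positive orders allowed by \eqref{MPcond} occur in every dimension, see Remark \ref{three}.

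Finally, one cannot relax \eqref{polygon} to $\alpha_j<\ve+\sum_{i\ne j}\alpha_i$ for any $\ve>0$:

\begin{prop}\label{sharp}
Let $n\ge2$, $N\ge3$ and fix the points $x_j$. Let $a>b>0$ with $a\pm b\notin2\Z$. Then \eqref{P}--\eqref{GB} has no solution for $\alpha\in[0,\infty)^N$ close to $(b,0,\dots,0,a)$.
\end{prop}

\subsection{Some open problems}

Our results say nothing about resonant orders, and it is natural to ask whether \eqref{polygon} alone implies existence when $n\ge3$. The only chambers left open by Theorems \ref{thm2} and \ref{thm3} for $n\ge 3$ are the exceptional ones in which one $m_j$ exceeds the sum of the others. We do not know whether each of them contains data without solutions. One could also study orders of both signs, and the analogue of $Y$ on a general closed manifold.

\paragraph{Notation} We write $k=\lfloor\rho\rfloor\ge 1$. The letter $C$ denotes constants which may vary between occurrences. Cohomology is \v Cech cohomology, $H_c^*$ has compact supports, and a compact space is \emph{acyclic} if its reduced cohomology vanishes.

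\section{Compactness of solutions}

We use the following estimate, which goes back to \cite{BrM} and follows from Jensen's inequality. Let $\sigma$ be a finite measure on $S^n$ and $v=2\int\log\frac2{|\cdot-y|}d\sigma(y)$. Then
\begin{equation}\label{BM}
\sigma(B_{2R}(x))\le s<\tfrac12\quad\Longrightarrow\quad\|e^{nv}\|_{L^t(B_R(x))}\le C\quad\text{for }1\le t<\tfrac1{2s},
\end{equation}
where $C$ depends on $n,s,t,R$ and on an upper bound for $\sigma(S^n)$.

\begin{lem}\label{equiv}
Let $\pi:\R^n\cup\{\infty\}\to S^n$ be the inverse stereographic projection, $p_j=\pi(x_j)$, $p_N=\pi(\infty)$ and $h=1$. If \eqref{GB} holds, then \eqref{P} has a solution if and only if \eqref{MF} has one.
\end{lem}

\begin{proof}
With $\phi=\frac2{1+|x|^2}$ we have $|\pi(x)-\pi(y)|^2=\phi(x)\phi(y)|x-y|^2$ and $|\pi(x)-p_N|^2=2\phi(x)$. Hence $(K\circ\pi)\phi^n$ is a constant multiple of $Q\phi^{n\rho}$, and the substitution $u=v\circ\pi+\rho\log\phi+c$ turns one equation into the other. The function $v$ is continuous by \eqref{BM}, because $\mu_v$ has no atoms.
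\end{proof}

The next result is due to \cite{BT} for $n=2$; for even $n$ compare \cite{AWZ,JSY}. We give a proof for all $n$, based on a local form of the Pohozaev identity in \cite{HMM}.

\begin{prop}\label{compact}
Fix $h$ and the points $p_j$. If \eqref{MF} has a solution for each term of a sequence $(\rho_i,\alpha^i)$ converging to a non-resonant pair $(\rho,\alpha)$, then it has a solution for $(\rho,\alpha)$.
\end{prop}

\begin{proof}
Normalize the solutions so that $v_i=2\int\log\frac2{|\cdot-y|}d\sigma_i\ge0$, where $\sigma_i=\rho_i\mu_{v_i}=\lambda_iK_ie^{nv_i}dx$. The constants $\lambda_i$ are bounded, and we may assume $\lambda_i\to\lambda$ and $\sigma_i\rightharpoonup\sigma$. Let $\Sigma$ be the finite set of atoms of $\sigma$ of mass at least $\frac12$. By \eqref{BM}, near each point outside $\Sigma$ the functions $e^{nv_i}$ are bounded in $L^t$ for some $t>1$. Hence $v_i\to v:=2\int\log\frac2{|\cdot-y|}d\sigma$ locally uniformly outside $\Sigma$. If $\Sigma=\emptyset$, then $v$ is the required solution.

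Suppose that $z\in\Sigma$ has mass $s$. Put $\theta=\theta_j$ if $z=p_j$, and $\theta=1$ otherwise. We claim that $s=\theta$. We have $v_i\in C^1$ and $K_i\in W^{1,1}$. Integrating $\operatorname{div}(K_ie^{nv_i}\xi)$ for a smooth tangent vector field $\xi$ and symmetrizing, we get
\begin{equation}\label{poho}
\int(\operatorname{div}\xi+\xi\cdot\nabla\log K_i)\,d\sigma_i=n\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,d\sigma_i\,d\sigma_i .
\end{equation}
Take $\xi=\chi_r(x)\big((x\cdot z)x-z\big)$, where $\chi_r$ is a standard cut-off function between $B_r(z)$ and $B_{2r}(z)$. Both integrands are bounded independently of $i$ and of small $r$. The first is $n\theta+o(1)$ on $B_r(z)$ as $i\to\infty$ and $r\to0$, and vanishes outside $B_{2r}(z)$. The second equals $\frac12(x+y)\cdot z=1+O(r^2)$ on $B_r(z)\times B_r(z)$. Elsewhere it is $O(\sqrt r)$, unless $x$ or $y$ lies in the closed annulus $A_r=\bar B_{\sqrt r}(z)\setminus B_r(z)$. Since $\limsup_i\sigma_i(A_r)\le\sigma(A_r)\to0$ as $r\to0$, \eqref{poho} gives $n\theta s=ns^2$, as claimed.

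It follows that $Ke^{nv}\ge C^{-1}|x-z|^{n(\theta-1)-2n\theta}$ near $z$, and this is not integrable. By Fatou's lemma $\lambda=0$. Then $\sigma$ is concentrated on $\Sigma$ and $\rho\in\Gamma$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{sharp}.}
The orders $(b,0,\dots,0,a)$, with $\rho=1+\frac{a+b}2$, are non-resonant. They admit no solution, because by \cite[Theorem 1.1]{HMM} a normal solution with $Q=|x-x_1|^{nb}$ has $\rho=1+b$. Now apply Lemma \ref{equiv} and Proposition \ref{compact}. \hfill$\square$

\section{Proof of Theorem \ref{thm1}}

Let $P$ be the conformally covariant operator of order $n$ on $S^n$. Let $\cH$ be the space of functions in $H^{n/2}(S^n)$ with zero mean, with the norm $\|v\|^2=\gamma_n^{-1}\int vPv\,dx$. For a density $f$ let $\cG f$ be the function $\int\log\frac2{|\cdot-y|}f(y)dy$ minus its mean, and set
$$W(f,g)=\iint\log\frac2{|x-y|}f(x)g(y)\,dx\,dy,\qquad W(f)=W(f,f).$$
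Then $\langle v,\cG f\rangle=\int vf\,dx$ and $\|\cG f\|^2=W(f)-c_n(\int f)^2$ with $c_n>0$. The critical points of
$$I_r(v)=\frac{\|v\|^2}{4r}-Z(v),\qquad Z(v)=\frac1n\log\int_{S^n}Ke^{nv}dx,$$
solve \eqref{MF} with $\rho=r$. By the Moser--Trudinger inequality \cite{Be}, $Z$ is smooth on $\cH$ and its gradient is a compact map. We regard $\mu_v$ as an element of $\cP$; it depends continuously on $v$.

For a probability density $f$ put $\cE(f)=\frac1n\int f\log\frac fK\,dx$. Jensen's inequality gives
\begin{equation}\label{gibbs}
\int gf\,dx\le\cE(f)+Z(g)
\end{equation}
whenever the terms are defined. In particular $\cE\ge-C$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CaL} states that
\begin{equation}\label{HLS}
W(f)\le\frac1n\int f\log f\,dx+C=\cE(f)+\frac1n\int f\log K\,dx+C.
\end{equation}
We will use this duality much as is done for systems in \cite{SW}. Fix $\rho_-<\rho_0<\rho<\rho_1$ with $[\rho_-,\rho_1]\cap\Gamma=\emptyset$.

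\begin{lem}\label{low}
For every neighbourhood $\cU$ of $Y$ in $\cP$ there is $L$ such that $I_{\rho_1}(v)\le-L$ implies $\mu_v\in\cU$.
\end{lem}

\begin{proof}
Otherwise there are $v_i$ with $I_{\rho_1}(v_i)\to-\infty$ and $\mu_{v_i}\to\nu\notin Y$. Choose a finite set $A\subset\supp\nu$ with $\kappa(A)>\rho_1$, and $\ve>0$ with $(1+\ve)\rho_1\le\kappa(A)$. Choose small disjoint open neighbourhoods $U_a\subset X$ of the points $a\in A$, so that for $x\in U_a$, $y\in U_{a'}$ and $a\ne a'$
\begin{equation}\label{separated}
C|x-y|\ge\begin{cases}|x-p_j|^{1/2}|y-p_j|^{1/2}&\text{if }a,a'\in\partial_j,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
This is possible because distinct points of $\partial_j$ lie in disjoint sectors at $p_j$.

Let $v=v_i$ with $i$ large, and let $f_a$ be the density of the normalized restriction of $\mu_v$ to $U_a$. Since $\mu_v(U_a)\ge C^{-1}$,
\begin{equation}\label{localZ}
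Z(v)=\int vf_a\,dx-\cE(f_a)-\tfrac1n\log\mu_v(U_a)\le\int vf_a\,dx-\cE(f_a)+C.
\end{equation}
Put $c_j=\#(A\cap\partial_j)$. Let $t_a=\min\{1,\theta_j/c_j\}$ for $a\in\partial_j$ and $t_a=1$ for $a\notin\partial X$, so that $\sum t_a=\kappa(A)$. We claim that $f=\sum t_af_a$ satisfies
\begin{equation}\label{energy}
W(f)\le(1+\ve)\sum_{a\in A}t_a\cE(f_a)+C.
\end{equation}
By \eqref{separated} it is enough to treat each interior point and each set $A\cap\partial_j$ separately. For an interior point we use \eqref{HLS}. For $a\in\partial_j$ let $\ell_a=\int\log\frac2{|x-p_j|}f_a\,dx\ge0$. By \eqref{HLS} and \eqref{separated},
$$W(f_a)\le\cE(f_a)-\alpha_j\ell_a+C,\qquad W(f_a,f_{a'})\le\tfrac12(\ell_a+\ell_{a'})+C\quad(a\neq a'),$$
and therefore
$$W\Big(\sum_{a\in A\cap\partial_j}f_a\Big)\le\sum_{a\in A\cap\partial_j}\big(\cE(f_a)+(c_j-\theta_j)\ell_a\big)+C.$$
This is enough if $c_j\le\theta_j$. If $c_j>\theta_j$, we apply \eqref{gibbs} with $g=\frac{\theta_j}{1+\ve}\log\frac2{|x-p_j|}$ and obtain $\theta_j\ell_a\le(1+\ve)\cE(f_a)+C$. Each summand is then at most $(1+\ve)\frac{c_j}{\theta_j}\cE(f_a)+C$. Multiplying by $t_a^2=\theta_j^2/c_j^2$ proves \eqref{energy}.

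Finally $\int vf\,dx\le\frac{1+\ve}4\|v\|^2+\frac1{1+\ve}W(f)$. Summing \eqref{localZ} with the weights $t_a$ we find $\kappa(A)Z(v)\le\frac{1+\ve}4\|v\|^2+C$. Hence $I_{\rho_1}(v_i)\ge-C$, a contradiction.
\end{proof}

Next we construct test functions. Pushing a group of bubbles towards $p_j$ lowers the energy only when there are more than $\theta_j$ of them. We make this choice continuously by a convexity argument.

\begin{lem}\label{test}
For every neighbourhood $\cU$ of $Y$ in $\cP$ and every $L$ there is a continuous map $\Phi:Y\to\cH$ such that, for all $\nu\in Y$, $I_{\rho_0}(\Phi(\nu))\le-L$ and the segment from $\nu$ to $\mu_{\Phi(\nu)}$ lies in $\cU$.
\end{lem}

\begin{proof}
Polar coordinates $(r,\omega)$ at $p_j$ are coordinates on $X$ near $\partial_j$. Let $d$ be the distance of a Riemannian metric on $X$ equal to $dr^2+d\omega^2$ there. We fix a small $\eta>0$ and then a large $T$. Constants may depend on $\eta$ but not on $T$. Let $V_j=\{r<\eta\}$ be the collar of $\partial_j$. A \emph{profile} is a family $\ell=(\ell_1,\dots,\ell_N)$ of functions $\ell_j:X\to[0,1/\theta_j]$ with Lipschitz constant at most $(k+1)/\eta$ and with $\ell_j=0$ outside $V_j$. Profiles form a convex set.

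\emph{Step 1: densities.} Given a profile, let $\hat x\in S^n$ be the point $(\eta e^{-T\ell_j(x)},\omega)$ if $x=(r,\omega)\in V_j$, and let $\hat x=x$ outside the collars. The map $x\mapsto\hat x$ is $CT$-Lipschitz. Let $f_x$ be the uniform probability density on the geodesic ball with centre $\hat x$ and radius
$$s(x)=\frac\eta2\exp\Big(-T\Big(1-\sum_j\alpha_j\ell_j(x)\Big)\Big).$$
Since $\theta_j\ell_j\le1$, this radius is at most half the distance from $\hat x$ to the nearest $p_j$. Hence $K$ is comparable to $\exp(-nT\sum\alpha_j\ell_j(x))$ on the ball, and $\cE(f_x)\le T+C$. Define
$$b_\ell(x,y)=\sum_j\min\{\ell_j(x),\ell_j(y)\}+\mathbf 1_{\{d(x,y)<e^{-T}\}}\Big(1-\sum_j\theta_j\ell_j(x)\Big).$$
This function is non-negative, lower semicontinuous in $(x,y)$ and concave in $\ell$. Moreover
\begin{equation}\label{lowerW}
W(f_x,f_y)\ge T\,b_\ell(x,y)-C\log T.
\end{equation}
Indeed, if $d(x,y)<e^{-T}$, the union of the two balls has diameter at most $CTs(x)$, while $b_\ell\le1-\sum\alpha_j\ell_j(x)$. If $d(x,y)\ge e^{-T}$ and $x,y\in V_j$, both balls lie within distance $Ce^{-Tb_\ell(x,y)}$ of $p_j$. In the remaining case $b_\ell=0$.

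\emph{Step 2: choice of the profile.} For $\nu\in Y$ let $J(\nu)=\{j:\#(V_j\cap\supp\nu)>\theta_j\}$. We look for a profile, depending continuously on $\nu$, such that
\begin{equation}\label{good}
\iint b_\ell\,d\nu\,d\nu>\frac1{\rho_-},\qquad\ell_j=0\ \text{ for }j\notin J(\nu).
\end{equation}
Fix $\nu_0\in Y$ and let $J_0=\{j:\#(\partial_j\cap\supp\nu_0)>\theta_j\}$. Take $\ell_j=0$ for $j\notin J_0$. For $j\in J_0$, since $\nu_0$ has at most $k$ interior atoms, there is an interval $(r',r'')\subset(0,\eta)$ of length $\eta/(k+1)$ such that $\{r'<r<r''\}\subset V_j$ contains none of them. Take $\ell_j=1/\theta_j$ for $r\le r'$, $\ell_j=0$ for $r\ge r''$, and $\ell_j$ affine in between. Let $s_j=\nu_0(\{\ell_j=1/\theta_j\})$, and let $t_1,\dots,t_l$ be the masses of the remaining points of $\supp\nu_0$. Then $\theta_{J_0}+l\le\kappa(\supp\nu_0)<\rho_-$, so by the Cauchy--Schwarz inequality
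$$\iint b_\ell\,d\nu_0\,d\nu_0\ge\sum_{j\in J_0}\frac{s_j^2}{\theta_j}+\sum_{i=1}^lt_i^2\ge\frac1{\theta_{J_0}+l}>\frac1{\rho_-}.$$
By lower semicontinuity this profile satisfies \eqref{good} for all $\nu$ near $\nu_0$. For fixed $\nu$ condition \eqref{good} is convex in $\ell$, so a finite partition of unity on $Y$ gives the required family.

With these profiles set $f_\nu=\int f_x\,d\nu(x)$ and $\Phi(\nu)=2\rho_0\cG f_\nu$. The map $\nu\mapsto f_\nu$ is continuous into $L^2$, so $\Phi$ is continuous. By \eqref{gibbs}, the convexity of $\cE$, \eqref{lowerW} and \eqref{good},
$$I_{\rho_0}(\Phi(\nu))\le\cE(f_\nu)-\rho_0\|\cG f_\nu\|^2\le T\Big(1-\frac{\rho_0}{\rho_-}\Big)+C\log T.$$
This tends to $-\infty$ as $T\to\infty$.

\emph{Step 3: the segment.} Let $A(\nu)$ be obtained from $\supp\nu$ by replacing $V_j\cap\supp\nu$ with $\partial_j$ for each $j\in J(\nu)$. Then $\kappa(A(\nu))\le\kappa(\supp\nu)$, so every probability measure on $A(\nu)$ belongs to $Y$. Let $O$ be the $10\eta$-neighbourhood of $A(\nu)$ in $X$; it contains $\supp\nu$. For $j\notin J(\nu)$ we have $\ell_j=0$, so $f_\nu$ vanishes within distance $\eta/2$ of $p_j$. It follows that, for large $T$, the distance in $S^n$ from $\supp f_\nu$ to the image of $X\setminus O$ is at least $C^{-1}$. Hence $\Phi(\nu)\le C$ outside $O$. On the other hand $Z(\Phi(\nu))\ge-I_{\rho_0}(\Phi(\nu))\to\infty$. Thus $\mu_{\Phi(\nu)}(X\setminus O)\to0$, uniformly in $\nu$. Every measure on the segment is then within Wasserstein distance $10\eta+o(1)$ of $Y$, and it lies in $\cU$ if $\eta$ is small and $T$ is large.
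\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1} (completed).}
A non-zero reduced \v Cech class on $Y$ extends to a neighbourhood $\cU$. The inclusion $Y\to\cU$ is then not homotopic to a constant. Take $L$ from Lemma \ref{low}, and take $\Phi$ from Lemma \ref{test} with $L+1$ in place of $L$. For $r\in[\rho_0,\rho_1]$ set
$$c(r)=\inf_g\max_{\cP}I_r\circ g,$$
where $g:\cP\to\cH$ runs over the continuous extensions of $\Phi$. Note that $I_r$ is non-increasing in $r$. If $\max I_r\circ g\le-L$, then $\nu\mapsto\mu_{g(\nu)}$ maps the convex set $\cP$ into $\cU$, and on $Y$ it is homotopic in $\cU$ to the inclusion. This is impossible. Therefore $c(r)\ge-L>\max_YI_r\circ\Phi$.

We conclude with Struwe's monotonicity argument \cite{St,Je}. Let $c$ be differentiable at $r\in(\rho_0,\rho_1)$, let $r_i\uparrow r$, and choose $g_i$ with $\max I_{r_i}\circ g_i\le c(r_i)+r-r_i$. At the points $v\in g_i(\cP)$ where $I_r(v)\ge c(r)-(r-r_i)$ we have $I_{r_i}(v)-I_r(v)\le C(r-r_i)$, that is, $\|v\|\le C$. The deformation argument of \cite{Je} then gives a bounded Palais--Smale sequence for $I_r$. A subsequence converges, because $\nabla Z$ is compact. So \eqref{MF} is solvable for almost every parameter $r$ near $\rho$, and Proposition \ref{compact} finishes the proof. \hfill$\square$

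\section{Proof of Theorem \ref{thm2}}

We first describe a chain complex which computes the rational cohomology of $Y$ and of its fixed point sets under a group action.

Let $M$ be a compact polyhedron with a finite CW structure whose subcomplexes are subpolyhedra. Let $M_1,\dots,M_N$ be disjoint non-empty subcomplexes, $F$ another subcomplex, $q\ge1$ an integer, and $\rho,\theta_1,\dots,\theta_N>0$. Points and open cells have \emph{weight} $1$ if they lie in $F$, and weight $q$ otherwise. For a family of points or cells, repetitions being allowed, let $c_j$ be the total weight in $M_j$ and $c_0$ the remaining weight. The \emph{cost} of the family is
$$c_0+\sum_{j=1}^N\min\{c_j,\theta_j\}.$$
Let $\cC$ be the cone of finite non-negative measures on $M$ whose support has cost less than $\rho$.

Let $\cA(M)$ be the free graded-commutative $\Q$-algebra generated by the cells of $M$, a cell of dimension $i$ having degree $i+1$. Its differential $d$ is the derivation given by the cellular boundary, with $dv=1$ for each vertex $v$. The cost of a monomial is the cost of its factors, and $\cA_\rho(M)$ denotes the span of the monomials of cost less than $\rho$. We use two elementary facts.
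\begin{itemize}
\item[(a)] The cost of a monomial does not increase if we replace a factor by a monomial of no greater total weight, provided that a factor in $M_j$ is replaced by factors in $M_j$. In particular $\cA_\rho(M)$ is a subcomplex.
\item[(b)] A subcomplex which is stable under multiplication by a vertex $v$ is exact, because $d(v\omega)+v\,d\omega=\omega$.
\end{itemize}
The following lemma is proved in the Appendix.

\begin{lem}\label{model}
The group $H_c^*(\cC;\Z)$ is finitely generated, and $\dim H_c^i(\cC;\Q)=\dim H_i(\cA_\rho(M))$ for all $i$.
\end{lem}

Any two $N$-tuples of distinct points of $S^n$ are related by a diffeomorphism, and this lifts to $X$. So we may move the points $p_j$ without changing the homeomorphism type of $Y$.

\begin{lem}\label{smith}
Let $G$ be a cyclic group of isometries of $S^n$, whose order $q$ is $1$ or a prime power. Assume that $G$ fixes each $p_j$ and acts freely on $X$ outside its fixed set $F$. Put $M=X/G$ and $M_j=\partial_j/G$. If $Y$ is acyclic over $\Z$, then $\cA_\rho(M)$ is exact.
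\end{lem}

\begin{proof}
Let $q$ be a power of the prime $p$. The space $Y$ is acyclic mod $p$. By Smith's theorem \cite[Chapter III, \S7]{Br}, the fixed set of a finite $p$-group acting on a compact space which is acyclic mod $p$ is again acyclic mod $p$. This applies to the set $Y^G$ of invariant measures in $Y$. The weight of a point of $M$ is the size of the corresponding orbit, so $\cC$ is the open cone over $Y^G$, and $H^i_c(\cC)=\tilde H^{i-1}(Y^G)$. Since the integral groups are finitely generated, their vanishing mod $p$ implies that $H^*_c(\cC;\Q)=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}
We assume that $Y$ is acyclic over $\Z$ and show that exactly one $\theta_j$ exceeds $\rho$. Theorem \ref{thm1} then gives the result. If $k\ge3$, choose a prime power $q\ge3$ dividing $k$. If $k\le2$, let $q=k$.

\emph{Step 1: the cells.} Write $S^n\subset\R^{n-1}\times\mathbb C$, and let the group $G$ of $q$-th roots of unity act on $\mathbb C$. Since $n\ge3$, we can place all the points $p_j$ on $S^{n-2}=S^n\cap(\R^{n-1}\times\{0\})$. Let $F$ be the closure in $X$ of $S^{n-2}\setminus\{p_1,\dots,p_N\}$. Then $F_j:=F\cap\partial_j$ is a sphere of dimension $n-3$. Triangulate $F$ with the $F_j$ as subcomplexes, and choose vertices $v_j\in F_j$. (If $q=1$, all weights are $1$ and Lemma \ref{smith} applies to this cell structure as well.)

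The rest of $M=X/G$ consists of $2N+2$ cells. The half-sphere $S^n\cap(\R^{n-1}\times(0,\infty))$ is a cell $a_0$ of dimension $n-1$. Its closure meets $\partial_j\setminus F_j$ in a cell $a_j$ of dimension $n-2$. Rotating $a_j$ through the angles in $(0,2\pi/q)$ gives a cell $b_j$, for $0\le j\le N$. With suitable orientations we have, for $j\ge1$,
$$da_j\in\cA(F_j),\qquad db_j=0,\qquad da_0-\sum_{j\ge1}a_j\in\cA(F),\qquad db_0=\sum_{j\ge1}b_j.$$
We call the $a_j$ and $b_j$ \emph{free} generators; they have weight $q$. The differential preserves the number of factors $b_j$. By Lemma \ref{smith}, $\cA_\rho(M)$ is exact.

\emph{Step 2: a direct summand.} Suppose first that $k\ge3$. For $j\ge1$ put $a_j'=a_j-v_j\,da_j$, so that $da_j'=0$. Then $z=da_0-\sum_{j\ge1} a_j'$ is a cycle in $\cA(F)$ whose monomials have length at most $2$. Put $a_0'=a_0-v_1z$, so that $da_0'=\sum_{j\ge1} a_j'$. The correction terms have weight at most $3\le q$. By (a), the automorphism $a_j\mapsto a_j'$ of $\cA(M)$ and its inverse both preserve $\cA_\rho(M)$. After conjugating $d$ by this automorphism we may assume
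$$da_j=0\quad(j\ge1),\qquad da_0=\sum_{j\ge1}a_j.$$
Now $d$ also preserves the number of free factors. Let $\mathcal B$ be the direct summand of $\cA_\rho(M)$ with exactly $k/q$ free factors. If $k\le2$, let instead $\mathcal B=\cA_\rho(M)$. In both cases $\mathcal B$ is exact, and it is the direct sum of the subcomplexes $\mathcal B_i$ with exactly $i$ factors $b_j$.

\emph{Step 3: Euler characteristics.} Filter $\mathcal B$ by the number of free factors, counting $a_0$ and $b_0$ twice. On the associated graded complex $d$ acts only on the factors in $\cA(F)$. This complex is a direct sum over monomials in the free generators. A monomial of length $l_j$ in $(a_j,b_j)$, $0\le j\le N$, contributes a shifted copy of $\cK(w)$, where $w=(ql_0,\dots,ql_N)$ and $\cK(w)\subset\cA(F)$ is spanned by the monomials with
$$w_0+c_0+\sum_{j\ge1}\min\{w_j+c_j,\theta_j\}<\rho.$$
If $w_j\ge\theta_j$ for some $j\ge1$, then $\cK(w)$ is exact by (b). Otherwise it is zero when $|w|>\rho$. When $|w|<\rho$ it has finite-dimensional homology, by Lemma \ref{model} with the parameters $\rho-|w|$ and $\theta_j-w_j$. Hence we may take Euler characteristics, and we obtain the polynomial identity
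\begin{equation}\label{euler}
0=\sum_i\chi(\mathcal B_i)t^i=\sum_{l}\chi(\cK(ql))\prod_{j=0}^N\varphi_{j,l_j}(t).
\end{equation}
Here $l\in\N^{N+1}$ runs over $|l|=k/q$ if $k\ge3$, and over $|l|\le1$ if $k\le2$. The polynomial $\varphi_{j,i}$ is the sum of $(-1)^{\deg\omega}t^{s}$ over the non-zero monomials $\omega=a_j^{i-s}b_j^s$.

Clearly $\varphi_{j,0}=1$. Exactly one of $a_j$, $b_j$ has odd degree. So for $i\ge1$ we have $\varphi_{j,i}=1-t$ if $b_j$ is odd, and $\varphi_{j,i}=t^i-t^{i-1}$ if $b_j$ is even. In both cases
$$\varphi_{j,i}(1)=0,\qquad\varphi_{j,i}'(1)=(-1)^{\deg b_j}.$$
We differentiate \eqref{euler} at $t=1$. Only the indices $l$ with exactly one non-zero entry contribute. Since $\deg b_0=n+1$ and $\deg b_j=n$ for $j\ge1$, we find
$$\chi(\cK(k\mathbf e_0))=\sum_{j=1}^N\chi(\cK(k\mathbf e_j)),$$
where $\mathbf e_0,\dots,\mathbf e_N$ is the standard basis.

Recall that $0<\rho-k<1\le\theta_i$ for all $i$. Hence $\cK(k\mathbf e_0)=\Q$, and $\cK(k\mathbf e_j)=\Q$ if $\theta_j>\rho$. If $\theta_j<\rho$, then $\cK(k\mathbf e_j)$ is exact by (b): either $\theta_j\le k$, or $k<\theta_j<\rho$ and $\cK(k\mathbf e_j)=\cA(F_j)$. Therefore $\#\{j:\theta_j>\rho\}=1$. \hfill$\square$

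\section{Proof of Theorem \ref{thm3}}

Throughout this section we assume that $Y$ is acyclic over $\Z$. By Theorem \ref{thm1} it suffices to prove that the chamber of $(\rho,\alpha)$ is exceptional. Note that $Y$ depends only on the chamber, since $\kappa(A)<\rho$ if and only if $\#(A\setminus\bigcup_{j\in J}\partial_j)\le k_J$ for some $J$.

The manifold $X$ has a CW structure with a vertex $v_j$ and an $(n-1)$-cell $y_j$ in each $\partial_j$, an arc $e_j$ from $v_1$ to $v_j$ for each $j\ge2$, and one $n$-cell $D$. Thus
\begin{equation}\label{cells}
dv_j=1,\qquad de_j=v_j-v_1,\qquad dy_j=0,\qquad dD=\sum_jy_j.
\end{equation}
Let $\cA^{\rm ev}_\rho$ denote the complex $\cA_\rho(X)$ for even $n$, with all weights equal to $1$. In it the $y_j$ are even and $D$ is odd. Up to a change of grading it is the same for all even $n$.

\begin{lem}\label{even}
The complex $\cA_\rho^{\rm ev}$ is exact.
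\end{lem}

\begin{proof}
For even $n$ apply Lemma \ref{smith} with the trivial group. For odd $n$ place the points on an equator and let $G$ be generated by the reflection in it. Then $F$ is the analogue of $X$ in dimension $n-1$, so $\cA_\rho(F)=\cA^{\rm ev}_\rho$. The other cells $a_0,\dots,a_N$ of $M=X/G$ are hemispheres of weight $2$, with $da_j=y_j$ for $j\ge1$ and $da_0=\sum_{j\ge1}a_j-D$. The substitution
$$a_j\mapsto v_jy_j\quad(j\ge1),\qquad a_0\mapsto\sum_{j\ge2}e_jy_j-v_1D$$
commutes with $d$. By (a) it retracts $\cA_\rho(M)$ onto $\cA_\rho(F)$, and $\cA_\rho(M)$ is exact by Lemma \ref{smith}.
\end{proof}

Define $m\in\N^N$ and integers $d_i\ge0$ by
$$m_j=k-1-\lfloor\rho-\theta_j\rfloor,\qquad\sum_id_it^i=\prod_j(1+t+\dots+t^{m_j}).$$

\begin{lem}\label{lattice}
The pairs $(\rho,\alpha)$ and $(k+\frac12,m)$ lie in the same chamber, and $d_k=d_{k-1}$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the subalgebra generated by the $v_j$ and $e_j$. For $\beta\in\N^N$ and $\delta\in\{0,1\}$, let $\cK(\beta,\delta)\subset\mathcal T$ be spanned by the monomials $\omega$ such that $\omega y^\beta D^\delta$ has cost less than $\rho$. By \eqref{cells}, $\cA_\rho^{\rm ev}$ splits according to the number $i$ of factors $y_j$ and $D$. Each summand is the mapping cone of multiplication by $\sum y_j$. So Lemma \ref{even} gives, for all $i$ and $r$,
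\begin{equation}\label{cone}
\bigoplus_{|\beta|=i-1}H_r(\cK(\beta,1))\cong\bigoplus_{|\beta|=i}H_r(\cK(\beta,0)).
\end{equation}

We mark with a prime the objects associated with $(k+\frac12,m)$. We have
\begin{equation}\label{integer}
H_*(\cK'(\beta,\delta))=\begin{cases}\Q\text{ in degree }0&\text{if }|\beta|=k-\delta\text{ and }\beta_j\le m_j\text{ for all }j,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if some $\beta_j>m_j$ we use (b). Otherwise $\cK'(\beta,\delta)$ is spanned by the monomials of length at most $s=k-\delta-|\beta|$. For $s\ge1$ it is exact by Lemma \ref{model}, because the probability measures on a tree with at most $s$ atoms form a contractible space.

Put $l_j=\lfloor\theta_j\rfloor\ge1$ and $l_J=\sum_{j\in J}l_j$. Both $\theta_j$ and $\theta_j'=m_j+1$ lie in $[l_j,l_j+1]$. Call $j$ \emph{saturated} in a monomial if the monomial has more than $l_j$ factors in $\partial_j$. If $J$ is the set of saturated indices, the cost is less than $\rho$ exactly when there are at most $k_J$ factors outside $\bigcup_{j\in J}\partial_j$. The same holds for the primed data, with $k_J'$.

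Suppose that $k_J\ne k_J'$ for some $J$, and choose such a $J$ with $i:=l_J$ minimal. By the definition of $m$ we have $|J|\ge2$. Let $|\beta|=i-1$. If some $\beta_j>l_j$, then $\cK(\beta,1)$ is exact by (b). Otherwise, since $v_j^2=0$, the saturated set $J'$ of any $\omega y^\beta D$ satisfies $l_{J'}\le|\beta|<i$, and hence $\cK(\beta,1)=\cK'(\beta,1)$. By \eqref{integer} and \eqref{cone}, every $\cK(\beta,0)$ with $|\beta|=i$ therefore has homology only in degree $0$.

Now take $\beta_j=l_j$ for $j\in J$ and $\beta_j=0$ otherwise. The saturated sets which occur are subsets of $J$. By the minimality of $l_J$, the complexes $\cK(\beta,0)$ and $\cK'(\beta,0)$ differ only in the monomials $\omega\prod_{j\in J}v_j$, where $\omega$ may have length at most $k_J$ and $k_J'$ respectively. These monomials have degree at least $2$, so the two complexes have the same $H_0$. As neither has higher homology, they have the same Euler characteristic. But $\omega$ is a monomial in $N-|J|$ odd and $N-1$ even generators. The signed number of such monomials of length $s$ is the coefficient of $t^s$ in $(1-t)^{1-|J|}$, which is positive for every $s\ge0$. Hence the two Euler characteristics are different. This contradiction shows that $k_J=k_J'$ for all $J$.

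Finally, \eqref{cone} with $i=k$ and \eqref{integer} give $d_{k-1}=d_k$.
\end{proof}

From now on we may assume $(\rho,\alpha)=(k+\frac12,m)$.

\begin{lem}\label{torsion}
We have $k\le|m|+1$.
\end{lem}

\begin{proof}
Suppose that $k\ge|m|+2$. Then no $\theta_j$ exceeds $\rho$. For $n\ge3$ this contradicts the acyclicity of $Y$, by the proof of Theorem \ref{thm2}. So let $n=2$. We use integer coefficients. If $H^*_c(B)$ is finite, set
$$\tau(B)=\prod_r|H_c^r(B)|^{(-1)^r}.$$
This number is multiplicative when $B$ is split into a closed set and its complement. Also $\tau(B\times B')=\tau(B)^{\chi_c(B')}$ if $H_c^*(B')$ is finitely generated.

On a graph, the measures with a prescribed number of atoms in each open cell form an open cell. It is indexed by a monomial of $\cA$, and its dimension is the degree of this monomial. Under the summation map in the Appendix, the corresponding product cell covers it with degree equal to the product of the factorials of the exponents. So for graphs Lemma \ref{model} and its proof hold over $\Z$, with the lattice spanned by the monomials divided by these factorials.

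Let $\cM_i(B)$ be the cone of measures on $B$ with at most $i$ atoms, and let $E_i$ be the set of measures on an open disc with exactly $i$ atoms. Then $H_c^*(\cM_i(S^1))=\Z$ in degree $2i$, dual to $y^i/i!$, where $y$ is the $1$-cell of $S^1$. For the closed disc $\bar B$ and $i\ge1$ we have $H_c^*(\cM_i(\bar B))=0$, and $\cM_i(\bar B)$ is stratified by the sets $E_s\times\cM_{i-s}(S^1)$, $0\le s\le i$. The connecting homomorphism between the strata $s=0$ and $s=1$ is multiplication by $\pm i$, since $y\cdot\frac{y^{i-1}}{(i-1)!}=i\,\frac{y^i}{i!}$. Their union thus has cohomology $\Z/i$ in degree $2i+1$. By induction, $H_c^*(E_i)$ is finite for $i\ge2$ and $\prod_{s=2}^i\tau(E_s)=i$. Hence
$$\tau(E_i)=\frac i{i-1},\qquad i\ge2.$$

Let $B_l$ be the cone of measures on the $1$-skeleton of $X$ whose support has cost at most $l$. The proof of \eqref{integer} works over $\Z$ and gives $H_c^*(B_l)=\Z^{d_l}$ in degree $2l$. The cone $\cC$ over $Y$ is stratified by the sets $E_i\times B_{k-i}$, $0\le i\le k$. The first two have zero cohomology, because $k-1>|m|$. Since $d_0=1$, we get
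$$\tau(\cC)=\prod_{i=2}^k\Big(\frac i{i-1}\Big)^{d_{k-i}}>1,$$
which contradicts the acyclicity of $Y$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3} (completed).}
Let $m_N$ be the largest entry of $m$, and put $m'=|m|-m_N$. For $0\le2i\le|m|$, the number $d_i-d_{i-1}$ is the multiplicity of the irreducible $SL_2$-module of highest weight $|m|-2i$ in the tensor product of those of highest weights $m_1,\dots,m_N$. By the Clebsch--Gordan rule it is positive if and only if $i\le m'$. Moreover $d_i=d_{|m|-i}$. Lemmas \ref{lattice} and \ref{torsion} therefore leave two possibilities:
$$2k=|m|+1\qquad\text{or}\qquad m'<k\le m_N.$$
In the first case $|m|$ is odd and $k+\frac12=1+\frac{|m|}2$, so the chamber is exceptional. In the second case $k_J=-1$ whenever $N\in J$. Replacing $m_N$ by $2k-1-m'\ge k$ does not change the chamber, and it leads to the first case. \hfill$\square$

\begin{rem}\label{three}
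Let $N=3$, let $\rho$ be given by \eqref{GB}, and write $\alpha=m+\ve$ with $m\in\N^3$ and $|m|=2l-1$. Then
$$\rho-\theta_J=i_J+\tfrac12+\tfrac12\Big(\sum_{j\notin J}\ve_j-\sum_{j\in J}\ve_j\Big),\qquad i_J:=l-\sum_{j\in J}(m_j+1).$$
Since $i_J+i_{J^c}=-2$, the pair $(\rho,\alpha)$ lies in the chamber of $(l+\frac12,m)$ if and only if $\sum|\ve_j|<1$. So for three points the exceptional orders are precisely those excluded by \eqref{MPcond}.
\end{rem}

\appendix

\section{Appendix}

\subsection{A chain model for spaces of measures}

Here we prove Lemma \ref{model}. Step 1 adapts the comparison between symmetric joins and barycenter spaces of Kallel and Karoui \cite{KK}.

\emph{Step 1: boundedly many atoms.} Let $\cC_r\subset\cC$ consist of the measures supported on at most $r$ points. Let $\hat M=(M\times[0,\infty))/(M\times\{0\})$. Let $\Sigma_r\subset\hat M^r$ be the set of $r$-tuples $(z_i,t_i)$ such that the family of the $z_i$ with $t_i>0$, counted with repetitions, has cost less than $\rho$. This is a closed union of product cells, invariant under the symmetric group $\mathfrak S_r$.

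By the transfer, $H_c^*(\Sigma_r/\mathfrak S_r;\Q)$ is dual to the homology of the coinvariants of the cellular chain complex of $\Sigma_r$. These coinvariants are the span of the monomials of length at most $r$ in $\cA_\rho(M)$, the vertex of $\hat M$ corresponding to $1$. Since all generators have positive degree, this span agrees with $\cA_\rho(M)$ in degrees up to $r$.

The summation map $\Sigma_r/\mathfrak S_r\to\cC_r$, $(z_i,t_i)\mapsto\sum t_i\delta_{z_i}$, is proper and onto. A point of the fibre over $\nu$ is a splitting of each mass $t$ of $\nu$ into a non-increasing sequence of parts. Moving each sequence linearly to $(t,0,0,\dots)$ increases neither the number of parts nor the cost, so the fibres are contractible. By the Vietoris--Begle theorem,
\begin{equation}\label{finite}
\dim H_c^i(\cC_r;\Q)=\dim H_i(\cA_\rho(M))\qquad\text{for }i<r.
\end{equation}

\emph{Step 2: many atoms on $M_j$.} Apply Step 1 to $M_j$, with no restriction on the cost. Since $\cA(M_j)$ is exact by (b), the cone of measures on $M_j$ supported on at most $r$ points has $H_c^i(\,\cdot\,;\Q)=0$ for $i<r$. The cone $\cM(M_j)$ of all finite non-negative measures on $M_j$ has $H_c^*(\,\cdot\,;\Z)=0$, being the cone over a compact convex set. By the exact sequence of a closed subset, the two sets
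\begin{equation}\label{many}
\{\nu\in\cM(M_j):\#\supp\nu=r\},\qquad\{\nu\in\cM(M_j):\#\supp\nu\ge r\}
\end{equation}
also have $H^i_c(\,\cdot\,;\Q)=0$ for $i<r$.

\emph{Step 3: stratification.} Split $\cC$ first according to the number and the total weight of the atoms outside $\bigcup M_j$, and then according to the values of $\min\{c_j,\theta_j\}$. At each stage these functions are lower semicontinuous, so we obtain a finite filtration by closed sets. Each stratum is the product of a set of measures on $M\setminus\bigcup M_j$ and of subsets of the cones $\cM(M_j)$. Each factor is either homeomorphic to a semialgebraic set, or is the complement in $\cM(M_j)$ of a closed set of this kind. Hence $H_c^*(\cC;\Z)$ is finitely generated.

Finally, split the strata further according to $\min\{\#(M_j\cap\supp\nu),r+1\}$. Then $\cC\setminus\cC_r$ is a union of strata. On each of them some $M_j$ contains at least $(r-\rho)/N$ points of the support. For large $r$ this number exceeds $\theta_j$, so the corresponding factor is of the form \eqref{many}. By the K\"unneth formula, $H_c^i(\cC\setminus\cC_r;\Q)=0$ for $i<(r-\rho)/N$. So $H_c^i(\cC;\Q)\cong H^i_c(\cC_r;\Q)$ for fixed $i$ and large $r$, and \eqref{finite} completes the proof. \hfill$\square$

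\begin{thebibliography}{99}
\small

\bibitem{AWZ} \textsc{M. Ahmedou, L. Wu, L. Zhang}, \emph{Classification and a priori estimates for the singular prescribing $Q$-curvature equation on 4-manifold}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{BDM} \textsc{D. Bartolucci, F. De Marchis, A. Malchiodi}, \emph{Supercritical conformal metrics on surfaces with conical singularities}, Int. Math. Res. Not. (2011), 5625--5643.

\bibitem{BM} \textsc{D. Bartolucci, A. Malchiodi}, \emph{An improved geometric inequality via vanishing moments, with applications to singular Liouville equations}, Comm. Math. Phys. \textbf{322} (2013), 415--452.

\bibitem{BT} \textsc{D. Bartolucci, G. Tarantello}, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.

\bibitem{Be} \textsc{W. Beckner}, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

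\bibitem{Br} \textsc{G. E. Bredon}, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BrM} \textsc{H. Brezis, F. Merle}, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CaL} \textsc{E. Carlen, M. Loss}, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{CM} \textsc{A. Carlotto, A. Malchiodi}, \emph{Weighted barycentric sets and singular Liouville equations on compact surfaces}, J. Funct. Anal. \textbf{262} (2012), 409--450.

\bibitem{CL} \textsc{C.-C. Chen, C.-S. Lin}, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. \textbf{68} (2015), 887--947.

\bibitem{DM} \textsc{Z. Djadli, A. Malchiodi}, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008), 813--858.

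\bibitem{Er} \textsc{A. Eremenko}, \emph{Metrics of positive curvature with conic singularities on the sphere}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3349--3355.

\bibitem{FM} \textsc{H. Fang, B. Ma}, \emph{Constant $Q$-curvature metrics on conic 4-manifolds}, arXiv:1907.03409.

\bibitem{HMM} \textsc{A. Hyder, G. Mancini, L. Martinazzi}, \emph{Local and nonlocal singular Liouville equations in Euclidean spaces}, arXiv:1808.03624.

\bibitem{Je} \textsc{L. Jeanjean}, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.

\bibitem{JSY} \textsc{A. Jevnikar, Y. Sire, W. Yang}, \emph{Prescribing $Q$-curvature on even-dimensional manifolds with conical singularities}, arXiv:2206.06006.

\bibitem{KK} \textsc{S. Kallel, R. Karoui}, \emph{Symmetric joins and weighted barycenters}, Adv. Nonlinear Stud. \textbf{11} (2011), 117--143.

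\bibitem{LLWY} \textsc{H. Li, T. Li, J. Wei, W. Yang}, \emph{Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$}, arXiv:2610.11056.

\bibitem{LT} \textsc{F. Luo, G. Tian}, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. \textbf{116} (1992), 1119--1129.

\bibitem{MR} \textsc{A. Malchiodi, D. Ruiz}, \emph{New improved Moser--Trudinger inequalities and singular Liouville equations on compact surfaces}, Geom. Funct. Anal. \textbf{21} (2011), 1196--1217.

\bibitem{MP} \textsc{G. Mondello, D. Panov}, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, Int. Math. Res. Not. (2016), 4937--4995.

\bibitem{PT} \textsc{J. Prajapat, G. Tarantello}, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 967--985.

\bibitem{SW} \textsc{I. Shafrir, G. Wolansky}, \emph{Moser--Trudinger and logarithmic HLS inequalities for systems}, J. Eur. Math. Soc. \textbf{7} (2005), 413--448.

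\bibitem{St} \textsc{M. Struwe}, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\bibitem{Tr} \textsc{M. Troyanov}, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. \textbf{324} (1991), 793--821.

\end{thebibliography}
\end{document}
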